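\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\St}{\mathrm S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dive}{div}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Chemin--Gallagher theorem]
{A short proof of the Chemin--Gallagher global existence theorem
for the Navier--Stokes equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-Y. Chemin and I. Gallagher \cite{CG} showed that a possibly large initial
velocity generates a global solution of the three dimensional Navier--Stokes
equations if the nonlinear term, evaluated on its heat flow, is exponentially
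small. We derive their theorem from one bilinear estimate and one contraction.
The estimate is proved in full, from kernel bounds and the local energy identity
for the heat equation. Neither the Koch--Tataru estimate nor a theorem on
propagation of regularity is assumed. The argument also gives more: smallness is
needed only for the first Picard correction in $L^2(\R^+;L^\infty)$, and the
fourth power in the exponential becomes a square.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{On global solutions with large data}
This paper concerns the Cauchy problem for an incompressible fluid of unit
viscosity filling $\R^3$,
\[
(NS)\quad\left\{
\begin{array}{c}
\partial_tu-\Delta u+u\cdot\nabla u=-\nabla p,\\
\dive u=0,\\
u_{|t=0}=u_0,
\end{array}\right.
\]
with velocity $u$ and pressure $p$. We write $\St(t)=e^{t\Delta}$ and
$u_F(t)=\St(t)u_0$.

The classical global existence theorems ask $u_0$ to be small in a norm invariant
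under $u_0\mapsto\lambda u_0(\lambda\,\cdot)$. The space is $\dot H^{\frac12}$
for H. Fujita and T. Kato \cite{FK}, $L^3$ for T. Kato \cite{Kato}, and
$BMO^{-1}$ for H. Koch and D. Tataru \cite{KT}. Each of these conditions makes
$u_0$ small in $\dot B^{-1}_{\infty,\infty}$. The main theorem of J.-Y. Chemin
and I. Gallagher \cite[Theorem 1]{CG}, restated below as Theorem \ref{thmCG},
puts the smallness on $u_F\cdot\nabla u_F$ instead, and it admits data of any
size in that space. The other theorems of \cite{CG} produce data to which it
applies; further examples are due to G. Ciampa and R. Luc\`a \cite{CL}.

The proof in \cite{CG} takes place in the Koch--Tataru space with an exponential
weight in time, and it has four parts. The quadratic term is bounded by quoting
\cite{KT}. The source term is bounded by a Littlewood--Paley argument. The term
linear in $u-u_F$, which takes most of the work, requires weighted estimates for
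several pieces of the Oseen kernel. Finally, Sobolev regularity is recovered from
a propagation theorem. Brief proofs of related criteria have been given by J. Li,
Y. Yu and Z. Yin \cite{LYY}, with smallness in $\dot B^{-1+3/p}_{p,1}$ for
$3<p<6$, and by H. Li and Y. Xu \cite{LX}, with smallness in norms based on
$L^2$. These criteria do not contain the theorem of \cite{CG}.

Our purpose is to replace the four parts by a single estimate. Two observations
make this possible. First, $\|u_F(t)\|_{L^\infty}$ is nonincreasing. So on any
interval where it is small in $L^2$, the field $u_F$ is small in the
Koch--Tataru norm \emph{with time counted from the beginning of that interval}.
There the linear term is just one more quadratic term with a small factor.
Second, up to the Leray projection, the Duhamel term is the divergence of a
bounded solution $z$ of a heat equation. The maximum principle carries the bound
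on $z$ from one interval to the next, and the local energy identity turns it into
the Carleson bound that the Koch--Tataru norm requires.

Several ingredients are borrowed. The decomposition $u=u_F+r$ is that of
\cite{CG}. The norm of Definition \ref{defnorm} and the pointwise estimate
\eqref{potential} come from \cite{KT}. Obtaining a Carleson bound from a
pointwise bound and an energy estimate is the method of H. Koch and T. Lamm
\cite{KL}, \cite[Section 2]{KL2} and of C. Wang \cite{Wang} for geometric flows.
(A different proof of the Koch--Tataru estimate, through tent and Hardy spaces,
is due to P. Auscher and D. Frey \cite{AF}.) Subdividing time is a standard
device in stability theory, used for $(NS)$ by I. Gallagher, D. Iftimie and
F. Planchon \cite{GIP}. Our bound on $z$ plays the role of the
$L^\infty(BMO^{-1})$ bound of P. Auscher, S. Dubois and P. Tchamitchian
\cite{ADT}. Carrying a Sobolev norm along a Picard iteration is also classical;
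see \cite{LR}.

\subsection{Definitions}\label{defs}
The letter $C$ denotes absolute constants, and suprema in time are essential
suprema. Let $\PP$ be the Leray projector, and set
\[
\cQ(u,v)(t)=-\int_0^t\St(t-s)\,\PP\dive(u\otimes v)(s)\,ds,
\qquad
\cH=C_b(\R^+;\dot H^{\frac12})\cap L^2(\R^+;\dot H^{\frac32}).
\]
For divergence free $u_0\in\dot H^{\frac12}$, solving $(NS)$ in $\cH$ amounts to
solving $u=u_F+\cQ(u,u)$. We use the following three textbook facts.

\smallskip
\noindent(a) \emph{Kernel bounds} \cite[Chapter 11]{LR}. Let
$K_t(x)=(\sqrt t+|x|)^{-4}$, so that $\|K_t\|_{L^1}=Ct^{-\frac12}$. For a matrix
field $F$ on $\R^3$,
\begin{equation}\label{kernel}
|\St(t)F|\le C\sqrt t\,K_t*|F|
\quad\hbox{and}\quad
|\St(t)\PP\dive F|\le CK_t*|F|.
\end{equation}

\noindent(b) \emph{The Fujita--Kato setting} \cite[Chapter 5]{BCD}. We have
$\cH\subset L^4(\R^+;\dot H^1)$, and $u_F\in\cH$ if $u_0\in\dot H^{\frac12}$. If
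$u,v\in L^4(\R^+;\dot H^1)$, then $\cQ(u,v)\in\cH$. This is the energy estimate
for the heat equation combined with
$\|\dive(u\otimes v)\|_{\dot H^{-1/2}}\le C\|\nabla u\|_{L^2}\|\nabla v\|_{L^2}$.
The same estimate on short intervals shows that $(NS)$ has at most one solution
in $\cH$.

\smallskip
\noindent(c) \emph{Besov spaces} \cite[Chapter 2]{BCD}. Both $\dot H^{\frac12}$
and $\dot B^{-1}_{\infty,1}$ embed continuously in $\dot B^{-1}_{\infty,2}$,
whose norm we take to be
\[
\|f\|_{\dot B^{-1}_{\infty,2}}=\|\St(t)f\|_{L^2(\R^+;L^\infty)}.
\]

\begin{defi}\label{defnorm}
Let $I=[\tau,\tau')$ with $0\le\tau<\tau'\le\infty$. For functions on
$I\times\R^3$, set
\[
[F]_I=\sup_{t\in I}\,(t-\tau)\|F(t)\|_{L^\infty}
+\sup_{x\in\R^3,\,R>0}R^{-3}\int_{I\cap[\tau,\tau+R^2]}\int_{B(x,R)}|F|\,dy\,dt
\]
and $\|v\|_{X(I)}=\bigl[\,|v|^2\bigr]_I^{1/2}$.
\end{defi}

Thus $X(\R^+)$ is the space of \cite{KT}. The Cauchy--Schwarz inequality and the
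bound $|B(x,R)|\le9R^3$ give, respectively,
\begin{gather}
[u\otimes v]_I\le\|u\|_{X(I)}\|v\|_{X(I)},\label{product}\\
\|v\|_{X(I)}\le\sup_{t\in I}\sqrt{t-\tau}\,\|v(t)\|_{L^\infty}
+3\|v\|_{L^2(I;L^\infty)}.\label{embed}
\end{gather}

\subsection{Statement of the results}
We shall prove the following criterion.

\begin{theo}\label{main}
There is an absolute constant $C_0$ with the following property. If
$u_0\in\dot H^{\frac12}(\R^3)$ is divergence free and
\begin{equation}\label{hyp}
\|\cQ(u_F,u_F)\|_{L^2(\R^+;L^\infty)}
\le C_0^{-1}\exp\Bigl(-C_0\|u_0\|_{\dot B^{-1}_{\infty,2}}^2\Bigr),
\end{equation}
then $(NS)$ has a unique global solution in $\cH$.
\end{theo}

The hypothesis of \cite{CG} is expressed with the norm
\[
\|f\|_E=\|f\|_{L^1(\R^+;\dot B^{-1}_{\infty,1})}
+\sum_{j\in\Z}2^{-j}\bigl\|\,\|\Delta_jf(t)\|_{L^\infty}\bigr\|_{L^2(\R^+;\,t\,dt)},
\]
where the $\Delta_j$ are the Littlewood--Paley blocks.

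\begin{theo}[Chemin and Gallagher]\label{thmCG}
There is an absolute constant $C_0'$ with the following property. If
$u_0\in\dot H^{\frac12}(\R^3)$ is divergence free and
\begin{equation}\label{hypCG}
\|\PP(u_F\cdot\nabla u_F)\|_E
\le (C_0')^{-1}\exp\Bigl(-C_0'\|u_0\|_{\dot B^{-1}_{\infty,2}}^4\Bigr),
\end{equation}
then $(NS)$ has a unique global solution in
$C_b(\R^+;\dot H^{\frac12})\cap L^2(\R^+;\dot H^{\frac32})$.
\end{theo}

Theorem \ref{main} is proved in Section \ref{proofmain}. Theorem \ref{thmCG}
follows from it by Minkowski's inequality, in Section \ref{proofCG}.

\medskip
\noindent\textbf{Remarks}
\begin{itemize}
\item Section \ref{proofCG} shows that $E$ may be replaced in \eqref{hypCG} by
the larger space $L^1(\R^+;\dot B^{-1}_{\infty,2})$. In particular the second
term of $\|\cdot\|_E$ is not needed.
\item The oscillating data of \cite[Theorem 2]{CG} carry a factor
$(-\log\varepsilon)^{1/5}$. With a factor $m$ in its place, the estimates of
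\cite[Section 3]{CG} bound $\|u_0\|_{\dot B^{-1}_{\infty,2}}$ by a multiple of
$m$, and the left side of \eqref{hypCG} by a multiple of
$m^2\varepsilon^{\alpha/3}$, with $\alpha\in(0,1)$ fixed. Theorem \ref{main}
therefore allows $m=c(-\log\varepsilon)^{1/2}$ for small $c$ and $\varepsilon$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Main steps of the proof}
Set
\[
w=\cQ(u_F,u_F),\qquad a(t)=\|u_F(t)\|_{L^\infty},\qquad
A=\|a\|_{L^2(\R^+)}=\|u_0\|_{\dot B^{-1}_{\infty,2}}.
\]
By the maximum principle $a$ is nonincreasing. Hence
\begin{equation}\label{mono}
(t-\tau)\,a(t)^2\le\int_\tau^ta(s)^2\,ds\qquad\hbox{for }0\le\tau<t.
\end{equation}
To obtain Sobolev regularity together with existence, we use the norms
\[
\|v\|_I=\|v\|_{X(I)}+\kappa\|\nabla v\|_{L^4(I;L^2)},
\]
where $\kappa>0$ will be chosen last. The proof rests on the following estimate.

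\begin{lemma}\label{bilinear}
Let $0=t_1<\dots<t_{N+1}=\infty$ and $I_k=[t_k,t_{k+1})$. For all
$u,v\in L^4(\R^+;\dot H^1)$ with finite norms $\|\cdot\|_{I_j}$, and all
$k\le N$,
\[
\|\cQ(u,v)\|_{I_k}\le C_1\sum_{j\le k}\|u\|_{I_j}\|v\|_{I_j}.
\]
The constant $C_1$ is absolute: it depends neither on the partition nor on
$\kappa$.
\end{lemma}

We also need to know that \eqref{hyp} makes $w$ small pointwise.

\begin{lemma}\label{source}
If $0<\delta\le\frac12$ and $\|w\|_{L^2(\R^+;L^\infty)}\le\delta$, then
$\sqrt t\,\|w(t)\|_{L^\infty}\le C(1+A^2)\sqrt\delta$ for all $t>0$.
\end{lemma}

\noindent\textbf{End of the proof of Theorem \ref{main}.}
Let $\eta=1/(48C_1)$. Divide $\R^+$ into $N\le1+A^2/\eta^2$ consecutive intervals
$I_k$ with $\|a\|_{L^2(I_k)}\le\eta$, and set $\rho=2^{-N}\eta$. By \eqref{embed}
and \eqref{mono},
\[
\|u_F\|_{X(I_k)}\le4\eta.
\]
By \eqref{embed} and Lemma \ref{source} with $\delta=C_0^{-1}e^{-C_0A^2}$,
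\[
\|w\|_{X(I_k)}\le CC_0^{-\frac12}(1+A^2)e^{-C_0A^2/2}
<\frac\eta4\,2^{-A^2/\eta^2}\le\frac\rho2,
\]
provided the absolute constant $C_0$ is large enough. Since $u_F$ and $w$ belong
to $L^4(\R^+;\dot H^1)$ by (b), we can now fix $\kappa>0$ so small that
\begin{equation}\label{small}
\|u_F\|_{I_k}\le5\eta\quad\hbox{and}\quad\|w\|_{I_k}\le\rho/2
\qquad\hbox{for all }k.
\end{equation}

Let $\cX$ be the Banach space of those $v\in L^4(\R^+;\dot H^1)$ for which
\[
\|v\|_{\cX}=\sum_{k=1}^N2^{-k}\|v\|_{I_k}
\]
is finite. Summing the inequalities of Lemma \ref{bilinear} gives
\begin{equation}\label{summed}
\|\cQ(u,v)\|_{\cX}\le2C_1\sum_{j=1}^N2^{-j}\|u\|_{I_j}\|v\|_{I_j}.
\end{equation}
Consider $\Phi(r)=\cQ(u_F+r,u_F+r)$ on the ball $\|r\|_{\cX}\le\rho$. In this
ball $\|r\|_{I_j}\le2^N\rho=\eta$, so that $\|u_F+r\|_{I_j}\le6\eta$ for every
$j$. From
\[
\Phi(r)-\Phi(r')=\cQ(u_F+r,\,r-r')+\cQ(r-r',\,u_F+r')
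\]
and \eqref{summed} we get
\[
\|\Phi(r)-\Phi(r')\|_{\cX}\le24C_1\eta\,\|r-r'\|_{\cX}=\tfrac12\|r-r'\|_{\cX}.
\]
Also $\|\Phi(0)\|_{\cX}=\|w\|_{\cX}\le\rho/2$ by \eqref{small}. So $\Phi$ is a
contraction of the ball into itself, and it has a fixed point $r$. The field
$u=u_F+r$ lies in $L^4(\R^+;\dot H^1)$ and satisfies $u=u_F+\cQ(u,u)$. By (b), it
belongs to $\cH$ and is the only solution there.\hfill$\square$

\subsection{Proof of Lemma \ref{bilinear}}
Fix $k$ and set
\[
F=u\otimes v,\qquad M=\sum_{j\le k}[F]_{I_j},\qquad
z(t)=\int_0^t\St(t-s)F(s)\,ds.
\]
Then $\partial_tz-\Delta z=F$ and $\cQ(u,v)=-\PP\dive z$. By Sobolev's inequality
$F\in L^2(\R^+;L^3)$, so $z\in C([0,T];L^3)$ and $\nabla z\in L^2([0,T];L^3)$ for
every finite $T$. This regularity justifies the computations below.

The first two steps show that $\|\cQ(u,v)\|_{X(I_k)}\le CM$, which by
\eqref{product} is the required bound for that part of the norm. The third step
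treats the gradient.

\medskip
\noindent\emph{Step 1: pointwise bounds.} We claim that for every finite
$t\in(t_j,t_{j+1}]$ and every $x\in\R^3$,
\begin{equation}\label{potential}
\int_{t_j}^t\bigl(K_{t-s}*|F(s)|\bigr)(x)\,ds\le\frac{C\,[F]_{I_j}}{\sqrt{t-t_j}}.
\end{equation}
To prove it, translate time so that $t_j=0$. For $s>t/2$ the integrand is at most
$C(t-s)^{-\frac12}t^{-1}[F]_{I_j}$, whose integral has the right size. For
$s<t/2$, tile $\R^3$ by the cubes of side $\sqrt t$ centered at the points
$x+n\sqrt t$, $n\in\Z^3$. For $y$ in the cube of index $n$ we have
$K_{t-s}(x-y)\le16\,t^{-2}(1+|n|)^{-4}$. The cube lies in a ball of radius
$\sqrt t$, so the integral of $|F|$ over its product with $[0,t]$ is at most
$t^{\frac32}[F]_{I_j}$. Summing over $n$ proves \eqref{potential}.

Now restart Duhamel's formula at $t_j$:
\begin{equation}\label{restart}
z(t)=\St(t-t_j)z(t_j)+\int_{t_j}^t\St(t-s)F(s)\,ds.
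\end{equation}
The maximum principle, the first bound in \eqref{kernel} and \eqref{potential}
give $\|z(t)\|_{L^\infty}\le\|z(t_j)\|_{L^\infty}+C[F]_{I_j}$ for the same values
of $t$. Since $z(0)=0$, adding these inequalities yields
\begin{equation}\label{zbound}
\|z(t)\|_{L^\infty}\le CM\qquad\hbox{for }t\in I_k.
\end{equation}
Next apply $\PP\dive$ to \eqref{restart} with $j=k$. The second bound in
\eqref{kernel}, together with \eqref{zbound} and \eqref{potential}, gives
\[
\sqrt{t-t_k}\,\|\cQ(u,v)(t)\|_{L^\infty}\le CM\qquad\hbox{for }t\in I_k.
\]

\noindent\emph{Step 2: the Carleson bound.} Fix $x$ and $R$, and let
$J=I_k\cap[t_k,t_k+R^2]$. Choose a smooth function $\chi$ supported in $B(x,3R)$
and equal to $1$ on $B(x,2R)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/R$.
Testing the equation of $z$ against $\chi^2z$ gives
\[
\frac12\frac d{dt}\|\chi z\|_{L^2}^2+\|\nabla(\chi z)\|_{L^2}^2
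=\int_{\R^3}\bigl(|\nabla\chi|^2|z|^2+\chi^2\,z:F\bigr)\,dy.
\]
Integrate over $J$, using \eqref{zbound}, $|J|\le R^2$ and
$\int_J\int_{B(x,3R)}|F|\le(3R)^3M$. The initial term and both terms on the right
are at most $CM^2R^3$. Since $\PP$ is bounded on $L^2$, it follows that
\[
\int_J\|\PP\dive(\chi z)\|_{L^2}^2\,dt
\le C\int_J\|\nabla(\chi z)\|_{L^2}^2\,dt\le CM^2R^3.
\]
The remaining part $(1-\chi)z$ vanishes on $B(x,2R)$. So by \eqref{kernel} and
\eqref{zbound}, for $t\in J$ and $\sigma>0$,
\[
\bigl|\St(\sigma)\PP\dive\bigl((1-\chi)z(t)\bigr)\bigr|
\le CM\int_{|y|\ge R}\frac{dy}{|y|^4}\le\frac{CM}R\qquad\hbox{on }B(x,R).
\]
Letting $\sigma\to0$ removes $\St(\sigma)$ from this bound. Adding the two parts,
we obtain
\[
\int_J\int_{B(x,R)}|\cQ(u,v)|^2\,dy\,dt\le CM^2R^3.
\]

\noindent\emph{Step 3: the gradient.} Let
$g_j(s)=\sqrt s\,\|\dive F(t_j+s)\|_{L^2}$ if $t_j+s\in I_j$, and $g_j(s)=0$
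otherwise. Since $|\dive F|\le C(|u||\nabla v|+|v||\nabla u|)$,
\[
\kappa\|g_j\|_{L^4}
\le C\kappa\bigl(\|u\|_{X(I_j)}\|\nabla v\|_{L^4(I_j;L^2)}
+\|v\|_{X(I_j)}\|\nabla u\|_{L^4(I_j;L^2)}\bigr)
\le C\|u\|_{I_j}\|v\|_{I_j}.
\]
By Plancherel's theorem, $\nabla\St(t)\PP$ has norm at most $t^{-\frac12}$ on
$L^2$. Therefore $\|\nabla\cQ(u,v)(t)\|_{L^2}\le\sum_{j\le k}h_j(t-t_j)$ for
$t\in I_k$, where
\[
h_j(t)=\int_0^t\frac{g_j(s)\,ds}{\sqrt{s(t-s)}}
=\int_0^1\frac{g_j(\theta t)\,d\theta}{\sqrt{\theta(1-\theta)}}.
\]
Minkowski's inequality gives
\[
\|h_j\|_{L^4(\R^+)}
\le\|g_j\|_{L^4}\int_0^1\theta^{-\frac34}(1-\theta)^{-\frac12}\,d\theta
=C\|g_j\|_{L^4}.
\]
Hence $\kappa\|\nabla\cQ(u,v)\|_{L^4(I_k;L^2)}\le
C\sum_{j\le k}\|u\|_{I_j}\|v\|_{I_j}$, as required.\hfill$\square$

\subsection{Proof of Lemma \ref{source}}
The mean of $\|w(\cdot)\|_{L^\infty}^2$ over $[(1-\delta)t,t]$ is at most
$\delta/t$. So $\|w(\tau)\|_{L^\infty}\le\sqrt{\delta/t}$ for some $\tau$ in that
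interval. For $s\ge\tau\ge t/2$, inequality \eqref{mono} gives
$a(s)^2\le A^2/s\le2A^2/t$. Restarting Duhamel's formula for $w$ at $\tau$ and
using \eqref{kernel}, we find
\[
\|w(t)\|_{L^\infty}
\le\|w(\tau)\|_{L^\infty}+C\int_\tau^t\frac{a(s)^2}{\sqrt{t-s}}\,ds
\le\sqrt{\frac\delta t}+\frac{CA^2}t\sqrt{\delta t}.
\]
This is the stated bound.\hfill$\square$

\section{Proof of Theorem \ref{thmCG}}\label{proofCG}

Keep the notation $w$ and $A$, and let $f=\PP(u_F\cdot\nabla u_F)$. Since $u_F$
is divergence free, $w(t)=-\int_0^t\St(t-s)f(s)\,ds$. By Minkowski's inequality
and (c), there is an absolute constant $C_2\ge1$ such that
\[
\|w\|_{L^2(\R^+;L^\infty)}
\le\int_0^\infty\|f(s)\|_{\dot B^{-1}_{\infty,2}}\,ds\le C_2\|f\|_E.
\]
Take $C_0'=C_2C_0e^{C_0}$. Under \eqref{hypCG}, the right side is at most
$C_0^{-1}e^{-C_0(1+A^4)}\le C_0^{-1}e^{-C_0A^2}$. Thus \eqref{hyp} holds and
Theorem \ref{main} applies.\hfill$\square$

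\end{document}
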